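\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Charge inversion in the primitive model]{Charge inversion and negative capacitance in the primitive model of electrolytes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional $Z{:}1$ electrolyte of charged hard spheres next to a uniformly charged wall, at low temperature and exponentially small salt concentration. We compute the limit of the mean electrostatic potential at the wall, uniformly in the lateral size of the system. For large valence $Z$, this potential changes sign at a concentration determined by the ground state energy of two-dimensional jellium, as predicted by Perel and Shklovskii. Above that concentration the wall attracts more counterions than are needed to neutralize it, and we find the potential profile of the compensating cloud. For every $Z\ge2$ we show that the differential capacitance of the double layer can be negative. The proof combines local laws for the potential with a cut-and-paste comparison whose errors are of surface order up to a logarithm.
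\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Our subject is the grand canonical Gibbs measure of the \emph{primitive model} of an electrolyte in contact with a charged wall. Fix an integer $Z\ge 2$ and set $q=1/Z$. The \emph{counterions} are hard spheres of diameter $1$ and charge $q_+=1$. The \emph{co-ions} are hard spheres of diameter $d\ge1$ and charge $q_-=-q$. Points are written $y=(x,z)\in\T\times\R$, where $\T=(\R/L\mathbb Z)^2$. The plane $\{z=-\frac12\}$ is a hard wall with surface charge $-\sigma<0$. A configuration is \emph{admissible} if the spheres lie above the wall, do not overlap, and have their centers at height at most $D$. All centers thus have heights in $[0,D]$.

The zero of the potential is fixed by a grounded plane at height $2D$. Let $g(y)=1/|y|$. Let $G$ be the Green function of $-\Delta/4\pi$ in $\T\times(-\infty,2D)$ which vanishes at $z=2D$ and is bounded as $z\to-\infty$, and let $G_0(y)=\lim_{y'\to y}(G(y,y')-g(y-y'))$. Ions with charges $q_j$ and centers $y_j=(x_j,z_j)$ have the energy
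\begin{equation}\label{defH}
H=\sum_{i<j}q_iq_jG(y_i,y_j)+\frac12\sum_jq_j^2G_0(y_j)-4\pi\sigma\sum_jq_j(2D-z_j).
\end{equation}
On configurations with $n_+$ counterions and $n_-$ co-ions, the Gibbs measure has density proportional to
\begin{equation}\label{defP}
\frac{\zeta_+^{n_+}\zeta_-^{n_-}}{n_+!\,n_-!}\,\ind_{\rm admissible}\,e^{-\beta H},\qquad \zeta_+=c,\quad \zeta_-=Zc.
\end{equation}
Here $\beta$ is the inverse temperature and $c$ is the activity of the salt, which we also call its concentration.

The electrostatic potential is
\begin{equation}\label{defphi}
\vp(y)=\sum_jq_jG(y,y_j)-4\pi\sigma\big(2D-\max(z,0)\big).
\end{equation}
In this formula the wall charge has been moved up to $\{z=0\}$, which changes nothing for $z\ge0$. Let $\rho_\pm(z)$ be the mean densities of the two species and $\rho=\rho_++\rho_-$. We study the mean potential and the mean charge per unit area below height $z\ge0$,
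\begin{equation}\label{defQ}
\phi(z)=\E\,\vp(x,z),\qquad Q(z)=-\sigma+\int_0^z(\rho_+-q\rho_-)=-\frac{\phi'(z)}{4\pi}.
\end{equation}

In the mean-field (Poisson--Boltzmann) approximation, $\phi$ and $Q$ have the sign of the wall everywhere. Experiments and simulations with multivalent ions show that they can have the opposite sign. This is called \emph{charge inversion}, or overcharging; see the reviews \cite{GNS,Levin}. In 1999, Perel and Shklovskii \cite{PS,Sh} proposed a quantitative theory. They assumed that the counterions form a strongly correlated two-dimensional layer on the wall. They approximated its chemical potential by that of a Wigner crystal, and used the result as a boundary condition for the mean-field equation. This predicts inversion above a threshold concentration $c_0$ with $\log c_0\approx-1.65\,\Gamma$, where $\Gamma=\beta\sqrt{\pi\sigma}$. Our first goal is to derive this prediction from \eqref{defP}.

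Our second goal concerns the sign of the differential capacitance: must the potential of the wall increase with its charge? A proof that it must, in the primitive model, was proposed by Blum, Lebowitz and Henderson \cite{BLH}. Attard, Wei and Patey \cite{AWP} found an error in that argument and showed that the corrected identities leave the sign undetermined. Negative values were then reported in simulations \cite{Torrie}. The debate is reviewed in \cite{PDJ}, and \cite{KM} discusses the analogous effect for electrons.

Rigorous work on screening in three dimensions, such as \cite{BF,FK}, concerns weak coupling, where mean-field theory is accurate. Overscreening has been exhibited in solvable models in dimensions one and two \cite{Dem,Tellez}. To our knowledge, neither charge inversion nor negative capacitance had been proved for the three-dimensional primitive model.

\subsection{Statement of main results}
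We work in the regime
\begin{equation}\label{regime}
\beta\to\infty,\qquad c=e^{-\alpha\beta},\qquad D=e^{A\beta},\qquad L\ge D,
\end{equation}
where $\alpha>0$ and $A>\alpha/2$ are fixed, as are $Z$, $d$ and $\sigma$. We assume throughout that
\begin{equation}\label{hyp}
4\pi\sigma<1\qquad\text{and}\qquad 2K<Z\alpha,\quad\text{where } K:=K_0+3A-\alpha .
\end{equation}
Here $K_0>0$ is a universal constant given by Proposition \ref{local}.

The answer involves the ground state energy of planar jellium with interaction $1/r$. For a bounded, compactly supported density $\mu\ge0$ on $\R^2$, let
\begin{equation}\label{defE}
\cE(\mu)=\inf_{N\ge0,\ x_j\in\operatorname{supp}\mu}\ \frac12\iint_{x\ne x'}g(x-x')\,d\Big(\sum_{j=1}^N\delta_{x_j}-\mu\Big)^{\otimes2},
\qquad \xi=-\lim_{\ell\to\infty}\frac{\cE(\ind_{B_\ell})}{\pi\ell^2}.
\end{equation}
The existence of such limits is classical \cite{Lewin}, and this one is recovered in Section \ref{secmu}. Placing one uniform random point in each unit square shows that $\xi>0$. Define
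\begin{equation}\label{defpsi}
\psi=\tfrac32\,\xi\sqrt\sigma-\alpha,\qquad t_*=\tfrac12\min\big(\alpha+\psi,\ \alpha-\psi/Z\big),\qquad \Lambda=e^{t_*\beta}.
\end{equation}
The proof will show that $\psi\le K$, so that $0<t_*\le\alpha/2$.

\begin{theo}[Potential of the double layer]\label{th1}
Under \eqref{regime} and \eqref{hyp}, the following hold uniformly in $L\ge D$.
\begin{enumerate}
\item (Potential at the wall) For every $t<t_*$,
\[\sup_{0\le z\le e^{t\beta}}|\phi(z)-\psi|\to0 .\]
\item (Screening) For every $t\in(0,A)$,
\[-(\alpha-2t)_+-o(1)\le\phi(e^{t\beta})\le Z(\alpha-2t)_++o(1).\]
In particular $\phi(e^{t\beta})\to0$ in the bulk, that is, for $\alpha/2\le t<A$.
\item (Inverted profile) If $\psi>0$, then for every $t\in(0,A)$,
\[\phi(e^{t\beta})\to\min\big(\psi,\ Z(\alpha-2t)_+\big).\]
\end{enumerate}
\end{theo}

Since $\psi=\beta^{-1}\log(c/c_0)$ with $c_0=\exp(-\frac32\xi\sqrt\sigma\,\beta)$, the potential at the wall relative to the bulk changes sign at the concentration $c_0$. The next result describes the charge.

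\begin{theo}[Charge inversion]\label{th2}
Under the same assumptions, if $\psi\ne0$ there are heights $z_\beta=\Lambda e^{o(\beta)}$ such that
\begin{equation}\label{Qinv}
Q(z_\beta)=\operatorname{sign}(\psi)\,\Lambda^{-1}e^{o(\beta)} .
\end{equation}
If $\psi>0$, the wall is therefore overcharged, and
\begin{equation}\label{Qtwo}
e^{-\frac\beta2(\alpha-\psi/Z)+o(\beta)}\le\max_{0\le z\le D}Q(z)\le Ce^{-\frac\beta2(\alpha-K/Z)} .
\end{equation}
If $\psi<-K/Z$, then $Q<0$ on all of $[0,z_\beta]$ for large $\beta$.
\end{theo}

Fix $t\in(\alpha/2,A)$. The voltage between the physical wall $\{z=-\frac12\}$ and the bulk is
\[V(\sigma)=\phi(0)-2\pi\sigma-\phi(e^{t\beta}).\]
As the wall charge is $-\sigma$, the inverse differential capacitance is $-V'(\sigma)$.

\begin{coro}[Negative capacitance]\label{cap}
Assume $2K<Z\alpha$, and let
\[0<\sigma_1<\sigma_2<\min\big(1/(4\pi),\ (3\xi/(8\pi))^2\big).\]
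There is $\kappa>0$ such that, for all large $\beta$ and all $L\ge D$, one has $-V'(\sigma)\le-\kappa$ for some $\sigma\in(\sigma_1,\sigma_2)$.
\end{coro}

\subsubsection*{Comments on the assumptions}
The Debye length is $e^{\alpha\beta/2+o(\beta)}$, so the electrolyte is exponentially many Debye lengths thick. The lateral size $L$ may be sent to infinity before $\beta$. The condition $4\pi\sigma<1$ prevents the adsorbed counterions from touching each other.

The second condition in \eqref{hyp} prevents co-ions from binding to counterions. For given $\alpha$ and $A$, it holds once $Z$ exceeds a constant, which we have not computed. Both signs of $\psi$ are then covered. It also holds for every $Z\ge2$ if $A=3\alpha/5$ and $\alpha>5K_0$. Corollary \ref{cap} thus applies to all valences $Z\ge2$.

\subsubsection*{Comments on the results}
The triangular lattice gives $\xi\ge1.96$ \cite{BM}. If that lattice is optimal, then $\log c_0\approx-1.66\,\Gamma$, which is the leading term in \cite[(10), (14)]{Sh}. Our proof uses no information on the structure of the ground states. The length $\Lambda$ and the charge \eqref{Qinv} agree on the exponential scale with \cite[(19), (20)]{Sh} when $\psi<0$, and with \cite[(24)--(27)]{Sh} when $\psi>0$. We do not obtain the subexponential prefactors proposed there.

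\subsection{Method of proof}
The inverted charge is exponentially small, so an expansion of the free energy cannot resolve it. We work with the potential, which is of order one.

We first prove local laws, in the form of exponential moment bounds on the supremum of the potential. By the maximum principle, a high potential somewhere forces a counterion to sit at a high potential, and removing that ion would lower the energy. Subharmonicity is used in a related way by Thoma \cite{Thoma} for the one-component gas. These bounds allow us to let $\beta\to\infty$ near the wall. The limit is a stationary layer of counterions with a bounded potential, and no finite modification lowers its grand canonical energy.

The main point is to identify the mean value of this potential. It is detected only by modifications which change the total charge. Adding a charge of order $\ell^2$ to a disc of radius $\ell$ costs a Coulomb energy of order $\ell^3$, which hides the term we want. We therefore dilate the disc slightly, push the surrounding layer outwards without compressing it, and refill the disc at the original density. The excess charge then appears only at distance $\ell^3$, where it is cheap. This is a version of Eshelby's inclusion \cite{Esh}.

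Two estimates control this competitor. The first is the additivity of the energy up to boundary terms, which Armstrong and Serfaty \cite{AS} established for Coulomb gases by screening. Since our potential is bounded, we can obtain it by filling the disc independently of its exterior, as is done for the uniform electron gas in \cite{LLS}. The second bounds the second variation of the energy along a transport, in the spirit of \cite{LS}. Both are proved here in the form we need.

Finally, we show that the mean square deviation of the potential from a constant is an almost convex function of the height. This carries the value found at the wall out to the exponentially large distance $\Lambda$.

\subsection{Outline of the paper}
Section \ref{secdef} introduces the smeared potential and the basic identities. The local laws are proved in Section \ref{secloc}. Section \ref{seclim} describes the zero temperature limit, and Section \ref{secmu} computes its potential. Section \ref{secdiff} treats the diffuse layer and concludes. Appendix \ref{app} contains the two estimates used in Section \ref{secmu}.

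\section{Additional definitions}\label{secdef}

Constants $C$ never depend on $\beta$ or $L$, and $\beta$ is always assumed large.

\subsection{Smeared potential}
We view configurations and potentials as periodic objects in $\R^3$. If $\bar y'$ is the reflection of $y'$ in $\{z=2D\}$, then
\[G(y,y')=\sum_{n\in L\mathbb Z^2}\big(g(y-y'-n)-g(y-\bar y'-n)\big).\]
For heights in $[-D,3D/2]$ and $|y-y'|\le D/2$, the terms with $n\neq0$ are $O(D^2|n|^{-3})$. Hence $G-g=O(1/D)$ there, and in particular $\beta G_0\to0$ uniformly on $\{0\le z\le D\}$.

Let $\theta_r$ be the rescaling to $B_r\subset\R^3$ of a fixed smooth radial probability density supported in $B_1$. Let $\Phi$ be the potential obtained from $\vp$ by replacing each point charge with $q_j\theta_{1/4}(\cdot-y_j)$. Thus
\begin{equation}\label{eqPhi}
-\Delta\Phi=4\pi\Big(\sum_jq_j\theta_{1/4}(\cdot-y_j)-\sigma\delta_{\{z=0\}}\Big).
\end{equation}
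Write $\vp^{(j)}$ for the potential \eqref{defphi} with ion $j$ deleted, and $\vp_j=\vp^{(j)}(y_j)$. By Newton's theorem, $\Phi=\vp$ outside the balls $B(y_j,1/4)$, and $|\Phi(y_j)-\vp_j|$ is bounded by a universal constant.

The ions are $1$-separated, $|q_j|\le1$ and $\sigma<1$. So on any ball $B(y,2r)\subset\{z<2D\}$, the function $\Phi$ is a harmonic function plus a function bounded in terms of $r$ only. Suppose that $b$ is harmonic and that $\pm\Phi-b$ attains its maximum $M$ over this ball at $y$. Harnack's inequality then gives
\begin{equation}\label{harnack}
\pm\Phi-b\ge M-C_r\quad\text{on }B(y,r),
\end{equation}
with $C_r$ depending only on $r$.

\subsection{Adding and removing ions}
A point is \emph{$s$-free}, for $s=\pm$, if an ion of species $s$ can be added there admissibly. The Georgii--Nguyen--Zessin identity, which is immediate from \eqref{defP}, states that for $F\ge0$,
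\begin{equation}\label{gnz}
\E\sum_{j:\,q_j=q_s}F(y_j,\omega\setminus y_j)=\zeta_s\,\E\int_{s\text{-free}}F(y,\omega)\,e^{-\beta q_s\vp(y)-\beta q_s^2G_0(y)/2}\,dy ,
\end{equation}
where $\omega$ denotes the configuration. At free points $\vp=\Phi$. We deduce that, for $f\ge0$,
\begin{equation}\label{rem}
\E\sum_{j:\,q_j=q_s}f(y_j)\,e^{\beta q_s\vp_j}\le2\zeta_s\int_{0\le z\le D}f,
\end{equation}
and that
\begin{equation}\label{ins}
\tfrac12\rho_s(z)\le\zeta_s\,\E\big[\ind_{y\text{ is }s\text{-free}}\,e^{-\beta q_s\Phi(y)}\big]\le2\rho_s(z).
\end{equation}
By periodizing $f$, \eqref{rem} also holds for the periodic configuration in $\R^3$.

\section{Local laws for the potential}\label{secloc}

Fix $x_0\in\R^2$. Let $\Phi^\pm$ be the supremum of $(\pm\Phi)_+$ over $\{|x-x_0|\le D,\ |z|\le2D\}$, and let $\Phi^*=\Phi^++\Phi^-$. Their laws do not depend on $x_0$. When estimating a quantity per unit area, we tacitly take $x_0$ in the unit square under consideration.

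\begin{prop}\label{local}
There are a universal constant $K_0>0$ and a constant $K'$ such that, with $K=K_0+3A-\alpha$,
\[\E\,e^{\beta\Phi^+}\le e^{\beta K},\qquad \E\,e^{\beta q\Phi^-}\le e^{\beta K'}.\]
\end{prop}

\begin{proof}
Take $x_0=0$, write $x=(x^1,x^2)$, and set
\[b(y)=D^{-1/2}\sum_{a=1,2}\operatorname{Re}\,(3D-z+ix^a)^{1/2}.\]
On $\{z\le2D\}$ this function is harmonic and positive, tends to infinity at infinity, and satisfies $b\ge\frac12(|x|/D)^{1/2}$. On the set defining $\Phi^\pm$ we have $b\le5$.

\step{Step 1: upper bound.}
For each configuration $\Phi$ is bounded, so $M=\max_{z\le 2D}(\Phi-b)$ is attained. Suppose $M>0$. The function $\Phi-b$ is negative at $z=2D$, and by \eqref{eqPhi} it is subharmonic away from the smeared counterions. The maximum is therefore attained within distance $1/4$ of some counterion $y_j$. By \eqref{harnack}, $\vp_j-b(y_j)\ge M-C$ with $C$ universal. Hence \eqref{rem} gives
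\[\E\big[e^{\beta(M-C)}\ind_{M>0}\big]\le2c\int_{0\le z\le D}e^{-\beta b}\le C c\,D^3 .\]
Since $\Phi^+\le M_++5$ and $cD^3=e^{\beta(3A-\alpha)}\ge1$, the first bound follows.

\step{Step 2: lower bound.}
Now let $M=\max_{z\le 2D}(-\Phi-b)$ and suppose $M>0$. The maximum is attained at a point $y^*$ which lies within distance $1/4$ of a co-ion or on $\{z=0\}$. Let $r$ be a large constant depending on $d$.

If some co-ion $y_j$ lies within distance $r+1$ of $y^*$, then \eqref{harnack} gives $-\vp_j-b(y_j)\ge M-C$. By \eqref{rem}, this case contributes at most $2Zc\int_{0\le z\le D} e^{-\beta qb}\le CD^3$ to $\E\,e^{\beta q(M-C)}$.

Otherwise $y^*\in\{z=0\}$, and $B(y^*,r)$ contains no co-ion charge. The mean of $\Phi+b$ on $\partial B(y^*,r)$ is at least its value at $y^*$. So the charge in \eqref{eqPhi} has a nonpositive integral against $(g(\cdot-y^*)-1/r)_+$. The wall contributes $-\pi\sigma r$ to this integral, and each counterion in $B(y^*,r/3)$ contributes at least $1/r$. There are thus at most $r^2$ such counterions. For large $r$, the $+$-free part of $B(y^*,r/4)$ therefore has volume at least $1$. On it, $-\Phi-b\ge M-C$ by \eqref{harnack}. By \eqref{ins} and the hard cores, this case contributes at most
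\[\frac2c\,\E\sum_je^{-\beta b(y_j)}\le\frac{CD^3}{c}\]
to $\E\,e^{\beta(M-C)}$. Together, the two cases prove the second bound.
\end{proof}

\begin{coro}\label{coroloc}
All moments of $\Phi^*$ are bounded uniformly in $\beta$ and $L$, and there is a constant $K_1$ such that
\begin{equation}\label{tail}
\E\big[(1+\Phi^*)\ind_{\Phi^*>K_1}\big]\le c .
\end{equation}
Moreover,
\begin{equation}\label{rare}
\rho_-\le2Zc\,e^{\beta qK}.
\end{equation}
Finally, fix $r\ge1$ and let $J$ be an interval of length one. Consider the pairs formed by an ion with height in $J$ and a distinct co-ion within distance $r$ of it. Their mean number per unit area is at most
\begin{equation}\label{pairs}
C_r\,c\,\Big(e^{2\beta qK}\int_J\rho+1\Big).
\end{equation}
\end{coro}

\begin{proof}
The first claims follow from Markov's inequality, and \eqref{rare} follows from \eqref{ins} and Jensen's inequality. Let $N$ be the number of ions in $[0,1]^2\times J$, so that $N\le C$. By \eqref{gnz}, the mean number of pairs is at most $C_rc\,\E[Ne^{\beta q\Phi^+}]$. The event $\{\Phi^+\le2K\}$ gives the first term of \eqref{pairs}. The complement gives the second term, because $q\le\frac12$ implies
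\[\E\big[e^{\beta q\Phi^+}\ind_{\Phi^+>2K}\big]\le e^{\beta K-2\beta(1-q)K}\le1.\qedhere\]
\end{proof}

By \eqref{hyp}, the quantity $ce^{2\beta qK}$ is exponentially small.

\section{The zero temperature limit}\label{seclim}

Take any sequence $\beta\to\infty$ with any $L\ge D$. It suffices to prove the theorems along a subsequence. By the hard cores, Proposition \ref{local} and interior estimates for \eqref{eqPhi}, the pairs $(\omega,\Phi)$ are tight for vague convergence of $\omega$ and locally uniform convergence of $\Phi$. We pass to a subsequence which converges in law.

The limit is invariant under horizontal translations. Its potential satisfies $-ZK'\le\Phi\le K$ on all of $\R^3$, and by \eqref{rare} it has no co-ions. Undoing the smearing gives a function $\vp$, bounded below, with
\[-\Delta\vp=4\pi\Big(\sum_j\delta_{y_j}-\sigma\delta_{\{z=0\}}\Big).\]
In this section, in Section \ref{secmu} and in the appendix, all objects refer to this limit.

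A \emph{modification} removes a finite set $X$ of ions and inserts a finite set $Y\subset\{z\ge0\}$ of counterions. With $\vp^X=\vp-\sum_{y\in X}g(\cdot-y)$, set $\Delta N=\#Y-\#X$ and
\[\Delta H=\sum_{y\in Y}\vp^X(y)+\sum_{\{y,y'\}\subset Y}g(y-y')-\sum_{y\in X}\vp^X(y)-\sum_{\{y,y'\}\subset X}g(y-y').\]

\begin{prop}\label{stable}
Almost surely, every modification satisfies
\begin{equation}\label{stab}
\Delta H+\alpha\,\Delta N\ge0,
\end{equation}
whether or not it respects the hard cores. Moreover, all ions lie on $\{z=0\}$.
\end{prop}

\begin{proof}
{\bf Step 1: modifications which respect the cores.}
Fix a ball $B$ and integers $n,n'\ge0$. At finite $\beta$, let
\[I=\sum_X\int_{B^{n'}}\ind_{\rm admissible}\,e^{-\beta(\Delta H+\alpha(n'-n))}\,dY,\]
where $X$ runs over the ordered $n$-tuples of distinct counterions in $B$, and $\Delta H$ is the change in \eqref{defH}. Iterating \eqref{gnz} exchanges the roles of $X$ and $Y$. It shows that $\E I$ is at most $|B|^n$ times the mean number of $n'$-tuples of counterions in $B$. Thus $\E I\le C$.

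Realize the convergence almost surely. Suppose that in the limit \eqref{stab} fails for a modification whose inserted points are at distance greater than $1$ from each other and from the remaining ions. Then it fails on an open set of positions $Y$, and $I\to\infty$ for suitable $B,n,n'$. By Fatou's lemma, this has probability zero.

\step{Step 2: the low points of the potential are free.}
We adapt Lieb's separation argument for jellium; see \cite{PeS,Lewin}. Let $U$ be the potential after any modification, and let $u_0=\inf_{\R^3}U>-\infty$. Since $U$ is superharmonic off the plane $\Pi=\{z=0\}$ and bounded below, $u_0=\inf_\Pi U$.

Let $y\in\Pi$ be within distance $1$ of an ion $y_k$. Let $\mathcal D\subset\Pi$ be the open disc of area $1/\sigma$ centered at the projection of $y_k$, and put
\[W=g(\cdot-y_k)-\sigma\int_{\mathcal D}g(\cdot-x')\,dx' .\]
Since $1/|x|$ is subharmonic in the punctured plane, $W\le0$ on $\Pi\setminus\mathcal D$. The function $U-W$ is bounded below and superharmonic off $\Pi\setminus\mathcal D$, a set which Brownian motion hits almost surely. Therefore $U-W\ge u_0$ everywhere. The potential of the disc is at most $2\sqrt{\pi\sigma}$, so
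\[U(y)\ge u_0+1-2\sqrt{\pi\sigma}.\]
By \eqref{hyp}, the points of $\Pi$ at which $U$ is close enough to $u_0$ are thus at distance greater than $1$ from every ion.

\step{Step 3: conclusion.}
Given any modification, move its inserted points one at a time. Send each to a point of $\Pi$ at which the potential of the wall and all other ions is within $\ep$ of its infimum. Each move raises the energy by at most $\ep$. By Step 2, the result is covered by Step 1 when $\ep$ is small. Letting $\ep\to0$ proves \eqref{stab}.

In particular, each $y_j$ minimizes $\vp^{(j)}$ over $\{z\ge0\}$. If $z_j>0$, the superharmonic function $\vp^{(j)}$ is constant on $\{z>0\}$, so there are no other ions. Then $\vp^{(j)}$ is bounded, while $\vp^{(j)}-2\pi\sigma|z|$ is harmonic in $\R^3$ and bounded above, hence constant. This is a contradiction.
\end{proof}

\section{The chemical potential of the layer by comparison}\label{secmu}

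\begin{prop}\label{chem}
In the limit of Section \ref{seclim}, $\E\,\vp(x,z)=\psi$ for every $z$, and $\E(\vp(x,z)-\psi)^2\to0$ as $z\to\infty$. In particular $\psi\le K$.
\end{prop}

The potential $\Phi$ is uniformly bounded and Proposition \ref{stable} holds almost surely. By the ergodic decomposition, we may thus assume that the law of $(\omega,\Phi)$ is ergodic under horizontal translations. We write $\nu=\sum_j\delta_{x_j}-\sigma\,dx$, a measure on $\R^2\simeq\Pi$.

\subsection{The mean energy of a modification}
To make all integrals converge absolutely, we use the kernel $g^m(y)=e^{-m|y|}/|y|$ with $0<m\le1$. From $(m^2-\Delta)\vp=4\pi\nu+m^2\vp$ we get
\begin{equation}\label{yuk}
\vp=g^m*\nu+a^m,\qquad a^m:=\frac{m^2}{4\pi}\,g^m*\vp=\frac{m^2}{4\pi}\,g^m*\Phi+O(m).
\end{equation}
The last equality holds uniformly, because $\vp-\Phi$ is supported within distance $1/4$ of the ions and has only $1/r$ singularities. Thus $a^m$ is bounded uniformly in $m$, and so is $g^m*\nu$ at height $1$. The mean of the latter is $2\pi e^{-m}/m$ times the mean density of $\nu$. Hence $\E\nu=0$.

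It follows that $\E\,\vp(x,z)$ is a bounded affine function of $z$, hence a constant $\bar\vp$. By the Poisson formula and the mean ergodic theorem, $\vp(x,z)\to\bar\vp$ in $L^2$ as $z\to\infty$. Likewise $a^m\to\bar\vp$ in $L^2$ as $m\to0$. This convergence is uniform on compact sets, on which $a^m$ oscillates by $O(m)$. It remains to prove that $\bar\vp=\psi$.

Consider a random modification of a bounded number of ions in a fixed bounded part of $\Pi$, which turns $\nu$ into $\nu'$. Insert \eqref{yuk} into the definition of $\Delta H$ and use $|g-g^m|\le m$. Then \eqref{stab} gives
\begin{equation}\label{mean}
0\le\frac12\,\E\iint_{x\ne x'}g^m(x-x')\,d(\nu'\otimes\nu'-\nu\otimes\nu)+(\bar\vp+\alpha)\,\E\Delta N+o_m(1),
\end{equation}
where $o_m(1)$ tends to zero with $m$.

\subsection{Cutting and deforming the layer}
Let $\ell$ be large and $\lambda$ close to $1$. Set
\[\chi(x)=\min\big(1,(\ell-|x|)_+\big),\qquad \bar\chi=1-\chi,\qquad \chi_\lambda=\chi(\cdot/\lambda).\]
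Let $T$ be the radial map of the plane defined by
\begin{equation}\label{defT}
|Tx|^2=|x|^2+(\lambda^2-1)f(|x|^2).
\end{equation}
Here $f(s)=\min(s,\ell^2)$ for $s\le\ell^6$, $f$ decreases linearly to $0$ on $[\ell^6,2\ell^6]$, and $f=0$ afterwards. The Jacobian of $T$ is $1+(\lambda^2-1)f'(|x|^2)$. So $T$ is the dilation by $\lambda$ on $B_\ell$, preserves area on $B_{\ell^3}\setminus B_\ell$, and is the identity outside $B_{2\ell^3}$.

Put $g^m_T(x,x')=g^m(Tx-Tx')$, and for a kernel $k$ write
\[\langle k\rangle=\E\iint_{x\ne x'}k(x,x')\,d\nu(x)\,d\nu(x').\]
The following estimates are proved in Appendix \ref{app}.

\begin{lem}\label{est}
There is a real number $\mathsf e$ such that, uniformly in $m$ and in $\lambda$ near $1$,
\begin{align}
\langle g^m_T-g^m\rangle&=O\big((\lambda-1)^2\ell^2\big),\label{e1}\\
\langle(\chi\otimes\bar\chi)\,g^m_T\rangle&=O(\ell\log\ell),\label{e2}\\
\langle(\chi_\lambda\otimes\chi_\lambda)\,g\rangle&=2\mathsf e\,\pi\lambda^2\ell^2+O(\ell\log\ell).\label{e3}
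\end{align}
\end{lem}

The number $\mathsf e$ is the energy of the layer per unit area. We have
\[\bar\chi\otimes\bar\chi=1-\chi\otimes\chi-\chi\otimes\bar\chi-\bar\chi\otimes\chi,\]
and $g^m_T\to\lambda^{-1}g$ on $B_\ell\times B_\ell$ as $m\to0$. The lemma therefore gives
\begin{equation}\label{out}
\tfrac12\big\langle(\bar\chi\otimes\bar\chi)\,g^m_T-g^m\big\rangle=-\lambda^{-1}\mathsf e\,\pi\ell^2+O\big((\lambda-1)^2\ell^2+\ell\log\ell\big)+o_m(1).
\end{equation}

\subsection{Proof of Proposition \ref{chem}}
In both modifications below, each ion $x_j$ is first removed independently with probability $\chi(x_j)$. The energy involves only pairs of distinct ions. Averaging over the removal therefore amounts to giving ion $j$ the weight $\bar\chi(x_j)$.

\step{Step 1: the layer has minimal energy.}
The function $\cE$ is nonincreasing in $\mu$. Indeed, adding background together with an independent Poisson process of the same intensity leaves the mean energy unchanged. Thus
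\[\cE(\sigma\ind_{B_\ell})\le\cE(\sigma\chi)\le\cE(\sigma\ind_{B_{\ell-1}})\le0 .\]
The removed ions are a competitor for $\cE(\sigma\chi)$. So \eqref{e3} gives $\cE(\sigma\chi)\le\mathsf e\,\pi\ell^2+O(\ell\log\ell)$.

Conversely, let $Y\subset\bar B_\ell$ be a deterministic set of $N$ points whose energy in \eqref{defE} is at most $\cE(\sigma\chi)+1\le1$. Smear each point uniformly over a unit sphere of $\R^3$. This lowers the pair interactions and changes the remaining terms by $O(N)$. A signed measure of total mass $M$ supported in a ball of radius $r$ has Coulomb energy at least $M^2/2r$, by the Cauchy--Schwarz inequality against the uniform measure on the boundary. Hence $(N-\sigma\int\chi)^2\le C\ell(N+1)$, and so $N-\sigma\int\chi=O(\ell^{3/2})$.

Now insert $Y$ after the removal. Averaging replaces $\nu'$ by $\bar\chi\nu+(\sum_{x\in Y}\delta_x-\sigma\chi)$, and the cross term has mean zero because $\E\nu=0$. By \eqref{mean}, and \eqref{out} with $\lambda=1$,
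\[0\le-\mathsf e\,\pi\ell^2+\cE(\sigma\chi)+O(\ell^{3/2}).\]
Therefore $\cE(\sigma\ind_{B_\ell})/\pi\ell^2\to\mathsf e$. By scaling, the limit in \eqref{defE} exists and
\begin{equation}\label{eval}
\mathsf e=-\xi\sigma^{3/2}.
\end{equation}

\step{Step 2: the inclusion.}
After the removal, move each remaining ion by $T$. Take an independent copy $\tilde\nu$ of $\nu$, and insert each of its points $\tilde x_j$ independently with probability $\chi_\lambda(\tilde x_j)$. Averaging over the two thinnings replaces $\nu'$ by
\[T_\#(\bar\chi\nu)+\chi_\lambda\tilde\nu+\mu,\qquad \mu:=\sigma\,T_\#(\bar\chi\,dx)+\sigma\chi_\lambda-\sigma .\]
The first two terms are independent and centered, and $\mu$ is deterministic. All cross terms in \eqref{mean} thus vanish.

By \eqref{defT}, the density $\mu$ has two parts. One is bounded and is supported in $B_{\lambda\ell}\setminus B_{\lambda(\ell-1)}$. The other is $O(\ell^{-4})$ and is supported in $B_{2\ell^3}$. Their Coulomb energies are $O(\ell\log\ell)$ and $O(\ell)$ respectively. Also $\E\Delta N=\int\mu=\sigma(\lambda^2-1)\int\chi$.

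Insert \eqref{out} and \eqref{e3} into \eqref{mean}, let $m\to0$, divide by $\pi\ell^2$ and let $\ell\to\infty$. We obtain
\[0\le\mathsf e\,(\lambda^2-\lambda^{-1})+\sigma(\bar\vp+\alpha)(\lambda^2-1)+C(\lambda-1)^2\]
for $\lambda$ on both sides of $1$. The derivative at $\lambda=1$ must vanish, so $3\mathsf e+2\sigma(\bar\vp+\alpha)=0$. With \eqref{eval}, this gives $\bar\vp=\frac32\xi\sqrt\sigma-\alpha=\psi$. \qed

\section{From the local laws to the diffuse layer}\label{secdiff}

We return to finite $\beta$, along the subsequence chosen in Section \ref{seclim}.

\subsection{An almost convexity inequality}
For $R\ge1$ and $k\in\R$, set
\[\Phi_R=\vp*\theta_R,\qquad u_k(z)=\E\big(\Phi_R(x,z)-k\big)^2.\]
For $0\le z\le 3D/2$ we have $|\Phi_R|\le\Phi^*+C$, with $C$ independent of $R$. So $u_k$ is bounded there, and likewise $\phi$ is bounded on $[0,2D]$.

Given $z_1<z<z_2$, a \emph{tent} is a continuous function $\eta$ which vanishes outside $[z_1,z_2]$, has slope $s_1>0$ on $[z_1,z]$, and has slope $-s_2$ on $[z,z_2]$. For any continuous function $u$,
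\begin{equation}\label{tent}
\int\eta''u=s_1u(z_1)+s_2u(z_2)-(s_1+s_2)u(z).
\end{equation}

\begin{lem}\label{convex}
Fix $k\in\R$ and $\ep\in(0,1)$. For every large $R$ there are constants $R_1\ge8R^2$ and $C$ with the following property. Let $\eta$ be a tent with $3R_1\le z_1$, $z_2\le3D/2$, and $z-z_1,\,z_2-z\ge2R_1$. Then
\begin{equation}\label{main}
(s_1+s_2)u_k(z)+\ep\int\eta\rho\le\sum_{i=1,2}s_i\big(u_k(z_i)+Cn(z_i)\big)+Ce^{4\ep\beta}c_k\int\eta ,
\end{equation}
where $c_k=c\max(e^{-\beta k},e^{\beta qk})\ge c$ and $n(z)=\int_{z-R_1}^{z+R_1}\rho\le C$.
\end{lem}

\begin{proof}
{\bf Step 1: reduction to a sum over ions.}
By horizontal invariance, $u_k''\ge2\,\E[(\Phi_R-k)\Delta\Phi_R]$. Hence, viewing $\eta$ as a function on $\T\times\R$,
\begin{equation}\label{ibp}
-\int\eta''u_k\le\frac{8\pi}{L^2}\,\E\sum_jq_j\int\eta\,(\Phi_R-k)\,\theta_R(\cdot-y_j).
\end{equation}
Call an error \emph{acceptable} if it is at most
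\[\ep\int\eta\rho+C\sum_is_in(z_i)+Cc\int\eta .\]
Let $\operatorname{osc}(z')$ be the oscillation of $\eta$ on $[z'-4R,z'+4R]$. By concavity, $\operatorname{osc}\le CR\eta/R_1$ on $[z_1+R_1,z_2-R_1]$, with $C$ universal. Within distance $R_1$ of $z_i$ we have $\eta+\operatorname{osc}\le Cs_iR_1$. Also $\int\operatorname{osc}\le C\int\eta$.

By \eqref{tail}, replacing $\eta$ with $\eta(z_j)$ in the sum in \eqref{ibp} costs at most
\[(K_1+|k|+C)\int\operatorname{osc}\cdot\rho+Cc\int\operatorname{osc}\]
per unit area. This is acceptable when $R_1/R$ is large.

\step{Step 2: removing the smearing.}
The kernel $g_R=g*\theta_R*\theta_R$ satisfies $0\le g_R\le\min(g,C/R)$, and $g_R=g$ outside $B_{2R}$. For $z_j>2R$, Newton's theorem gives
\[\int\Phi_R\,\theta_R(\cdot-y_j)=\vp_j+q_j\big(g_R(0)+G_0(y_j)\big)-\sum_{i\ne j}q_i\,(g-g_R)(y_i-y_j).\]
Multiply by $q_j$. Ions of the same sign as $j$ then contribute negatively, and each ion of the opposite sign contributes at most $1$. For large $R$ we obtain
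\[q_j\int(\Phi_R-k)\,\theta_R(\cdot-y_j)\le q_j(\vp_j-k)+\ep+\#\{i:q_iq_j<0,\ |y_i-y_j|\le2R\}.\]
Apply \eqref{pairs}, the bounds on $\operatorname{osc}$, and $ce^{2\beta qK}\to0$. They show that the last term, summed with the weights $\eta(z_j)$, is also an acceptable error.

\step{Step 3: conclusion.}
We use the inequality $a\le-4\ep+e^{\beta(a+4\ep)}$ with $a=q_j(\vp_j-k)$. By \eqref{rem},
\[L^{-2}\,\E\sum_j\eta(z_j)\,q_j(\vp_j-k)\le-4\ep\int\eta\rho+Ce^{4\ep\beta}c_k\int\eta .\]
The errors in Steps 1 and 2 use up $3\ep\int\eta\rho$. Now \eqref{ibp} and \eqref{tent} give \eqref{main}.
\end{proof}

\begin{coro}
For every $\ep\in(0,1)$ there is $C$ such that, for $C\le z\le D$ and $w=\frac14\min(z,c^{-1/2})$,
\begin{equation}\label{dens}
\int_{z-w}^{z+w}\rho+\sup_{[z-w,z+w]}|Q|\le\frac{Ce^{4\ep\beta}}{w}.
\end{equation}
\end{coro}

\begin{proof}
Apply \eqref{main} with $k=0$ to the tent of height $1$ on $[z-2w,z+2w]$, and note that $cw\le1/w$. This bounds the integral. Since $\phi$ is bounded, $|Q|\le C/w$ at some point of $[z-w,z+w]$. Finally, $|Q'|\le\rho$.
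\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Corollary \ref{coroloc} provides uniform integrability, so Propositions \ref{stable} and \ref{chem} transfer to finite $\beta$. For fixed $R$ and $R_1$ they give
\begin{equation}\label{start}
\lim_{z_1\to\infty}\limsup_{\beta\to\infty}\big(u_\psi(z_1)+n(z_1)\big)=0 .
\end{equation}
They also give $\phi\to\psi$ pointwise on $[0,\infty)$. This convergence is locally uniform, since $|Q(z)|\le C(1+z)$.

\step{Step 1: proof of (1).}
We may assume $t>0$. Choose $t'\in(t,t_*)$ and $\ep$ with $2t'+4\ep<2t_*$. Let $z_1$ be a large constant, $z_2=e^{t'\beta}$, and $z_1+2R_1\le z\le e^{t\beta}$. Take the tent with $s_1=1$. Then $s_2\to0$ and $\int\eta\le z_2^2$. Since $c_\psi=\Lambda^{-2}$, \eqref{main} gives, uniformly in $z$,
\[u_\psi(z)+\ep\int\eta\rho\le u_\psi(z_1)+Cn(z_1)+o(1).\]
As $|\phi''|\le4\pi\rho$, it follows that
\[|\phi(z)-\psi|\le u_\psi(z)^{1/2}+C\int_{z-R}^{z+R}\rho\le\big(u_\psi(z_1)+Cn(z_1)\big)^{1/2}+\frac{C}{z-z_1}+o(1).\]
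Use this bound for $z\ge2z_1$, and the locally uniform convergence for $z\le2z_1$. Letting $z_1\to\infty$ and applying \eqref{start} proves (1).

\step{Step 2: proof of (2).}
Let $z=e^{t\beta}$ and $\tau=\min(t,\alpha/2)$, so that $w=\frac14e^{\tau\beta}$. Fix $\ep\in(0,1)$ with $\ep<\tau/10$. Let $I$ be the interval with center $z$ and half-length $we^{-5\ep\beta}$. By \eqref{dens}, $\phi$ varies by $o(1)$ on $I$. Also by \eqref{dens}, the mean of $\rho$ over the $d$-neighborhood of $I$ is at most $Ce^{\beta(9\ep-2\tau)}=o(1)$.

Let $y$ be uniform in $\T\times I$ and independent of the configuration. Then $y$ is free for both species with probability tending to $1$, and $\E\,\Phi(y)=\phi(z)+o(1)$. By \eqref{ins},
\[\E\big[\ind_{y\text{ is }s\text{-free}}\,e^{-\beta q_s\Phi(y)}\big]\le Ce^{\beta(\alpha-2\tau+9\ep)}\qquad(s=\pm).\]
So, with probability tending to $1$,
\[-(\alpha-2\tau+10\ep)\le\Phi(y)\le Z(\alpha-2\tau+10\ep).\]
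Take expectations, using uniform integrability, and let $\ep\to0$.

\step{Step 3: proof of (3).}
By (1) and (2), only the lower bound for $t<\alpha/2$ remains. Fix $k$ and $t'$ with
\[0<k<\min\big(\psi,Z(\alpha-2t)\big),\qquad t<t'<\tfrac12(\alpha-qk).\]
Choose $\ep$ small enough that $2t'+q\ep<\alpha-qk$ and $4\ep<\alpha-2qK$. Let $v(z)=\E(k-\Phi_R(x,z))_+^2$, so that $v\le u_\psi$. Counterions contribute to $v''$ with a favorable sign, and so
\[v''(z)\ge-8\pi q\,\E\Big[(k-\Phi_R(y))_+\sum_{j:\,q_j<0}\theta_R(y-y_j)\Big]\qquad(z>R).\]
For $z\ge3R_1$ we split the expectation into three parts.
\begin{itemize}
\item The event $\{\Phi^*>K_1\}$ contributes at most $Cc$, by \eqref{tail}.
\item On the complement, consider the co-ions with another ion within distance $R^2$. By \eqref{pairs}, they contribute at most $Cc\,\big(1+e^{2\beta qK}\int_{z-3R^2}^{z+3R^2}\rho\big)$.
\item For each remaining co-ion, $\vp^{(j)}$ is harmonic and bounded by $K_1+C$ on $B(y_j,R^2-1)$. Hence $\Phi_R=\vp_j+O(1/R)$ on $B(y_j,R)$. For large $R$, such an ion contributes only if $\vp_j\le k+\ep$. By \eqref{rem}, their total contribution is at most $Cc\,e^{\beta q(k+\ep)}$.
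\end{itemize}
Integrate against the tent with $s_1=1$, $z_1$ a large constant, $z=e^{t\beta}$ and $z_2=e^{t'\beta}$. This tent satisfies $\eta(z')\le z'$. Summing \eqref{dens} over $O(\beta)$ scales gives $\int_{z_1/2}^{2z_2}z'\rho(z')\,dz'\le C\beta e^{4\ep\beta}$. By \eqref{tent},
\[v(z)\le v(z_1)+Cs_2+Cc\,e^{\beta q(k+\ep)}z_2^2+C\beta c\,e^{\beta(2qK+4\ep)}\le u_\psi(z_1)+o(1).\]
By \eqref{start}, $v(z)\to0$. By \eqref{dens}, $\phi(z)-\E\,\Phi_R(x,z)\to0$. Therefore $\liminf\phi(z)\ge k$, which proves (3). \qed

\subsection{Proof of Theorem \ref{th2}}
If $\psi\neq0$, then $t_*<\alpha/2$. Take $0<t_1<t_*<t_2<\alpha/2$. By Theorem \ref{th1}, $\phi(e^{t_1\beta})\to\psi$ and
\[\liminf_{\beta\to\infty}\ \operatorname{sign}(\psi)\big(\psi-\phi(e^{t_2\beta})\big)\ge2(t_2-t_*).\]
By \eqref{defQ}, there is thus $z\in[e^{t_1\beta},e^{t_2\beta}]$ with $\operatorname{sign}(\psi)Q(z)\ge C^{-1}e^{-t_2\beta}$. By \eqref{dens}, $|Q(z)|\le Ce^{(4\ep-t_1)\beta}$. Letting $t_1,t_2\to t_*$ and $\ep\to0$ slowly with $\beta$ proves \eqref{Qinv}. The lower bound in \eqref{Qtwo} follows.

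Put $\gamma=ce^{\beta qK}$. By \eqref{rare}, $Q'\ge-2\gamma$. With $w=\gamma^{-1/2}\le D$, we get for $0\le z\le D$
\[Q(z)\le\frac1w\int_z^{z+w}Q+2\gamma w\le\frac Cw+2\gamma w\le C\gamma^{1/2},\]
which is the upper bound in \eqref{Qtwo}.

If $\psi<-qK$, then $\gamma\Lambda^2=e^{\beta(\psi+qK)}$ is exponentially small. So for $0\le z\le z_\beta$ we have $Q(z)\le Q(z_\beta)+2\gamma z_\beta<0$. \qed

\subsection{Proof of Corollary \ref{cap}}
By Theorem \ref{th1},
\[V(\sigma)\to\tfrac32\xi\sqrt\sigma-2\pi\sigma-\alpha\]
uniformly in $L$, for $\sigma=\sigma_1,\sigma_2$. This limit is strictly increasing on $[\sigma_1,\sigma_2]$. At finite $\beta$ and $L$ the number of ions is bounded, so $V$ is a smooth function of $\sigma$. The mean value theorem concludes the proof. \qed

\appendix
\section{Proof of the boundary and elastic estimates}\label{app}

We prove Lemma \ref{est}, in the setting of Section \ref{secmu}. We write $[h]=1+|h|$.

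\subsection{The covariance of the layer}
Let $\cC$ be the truncated pair correlation measure of the layer. Then
\[\langle k\rangle=\int_{\R^2}F_k\,d\cC,\qquad F_k(h)=\int k(x,x+h)\,dx .\]
Because of the hard cores, $|\cC|$ has uniformly bounded mass on unit discs, and $\cC=-\sigma^2dh$ on $B_1$. Consequently
\begin{equation}\label{short}
\Big|\int F\,d\cC\Big|\le C\sup_h|h|\,|F(h)|\qquad\text{if }F\text{ is supported in }B_4 .
\end{equation}

By Bochner's theorem, $\cC+\sigma\delta_0=\int e^{ip\cdot h}\,S(dp)$ for a positive tempered measure $S$. The second moment of $g^m*\nu$ at height $1$ is
\[4\pi^2\int\frac{e^{-2\sqrt{|p|^2+m^2}}}{|p|^2+m^2}\,S(dp),\]
and by \eqref{yuk} it is bounded as $m\to0$. Hence $\int_{|p|\le1}|p|^{-2}S(dp)<\infty$.

Let $\vartheta$ be a smooth, radial, compactly supported probability density on $\R^2$. Let $\Upsilon$ be the compactly supported, integrable solution of $-\Delta\Upsilon=\delta_0-\vartheta$. The function
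\[\Xi=\Upsilon*(\cC+\sigma\delta_0)+\int e^{ip\cdot h}\,\frac{\hat\vartheta(p)}{|p|^2}\,S(dp)\]
has uniformly bounded $L^1$ norms on unit discs, and $-\Delta\Xi=\cC+\sigma\delta_0$. Suppose $F$ vanishes near $0$, is locally in $W^{2,\infty}$, and decays exponentially together with its derivatives. Then
\begin{equation}\label{long}
\int F\,d\cC=-\int\Xi\,\Delta F,\qquad\Big|\int F\,d\cC\Big|\le C\int\sup_{B(h,1)}|\Delta F|\,dh .
\end{equation}
To compute $\Delta F_k$, differentiate once in $h$, change variables to $x'=x+h$, and differentiate again. This gives
\begin{equation}\label{lap}
\Delta F_k(h)=-\int(\nabla_x\cdot\nabla_{x'}k)(x,x+h)\,dx .
\end{equation}

Using a smooth cutoff, we split $g^m=g_S+g_L$, with $g_S$ supported in $B_2$ and $g_L=0$ on $B_1$. We have $|\nabla^jg_L(h)|\le C_j[h]^{-1-j}$ uniformly in $m$. We apply \eqref{short} to the terms containing $g_S$, and \eqref{long} to those containing $g_L$.

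\subsection{Proof of \eqref{e1}}
Write $T=\mathrm{id}+v$. By \eqref{defT},
\[|\nabla v|\le C|\lambda-1|\min(1,\ell^2/|x|^2)\le\tfrac12,\qquad\text{so}\qquad\int|\nabla v|^2\le C(\lambda-1)^2\ell^2 .\]
Let $\delta_hv=v(x+h)-v(x)$. Then $\int|\delta_hv|^2dx\le|h|^2\int|\nabla v|^2$. Since $v$ has compact support, each of $\delta_hv$, $\nabla v(x)$ and $\nabla v(x+h)$ has zero integral in $x$.

For the short-range part, expand $g_S(h+\delta_hv)-g_S(h)$ to second order. The linear term integrates to zero. So the corresponding function $F$ is supported in $B_4$ and satisfies $|F(h)|\le C|h|^{-1}\int|\nabla v|^2$.

For the long-range part, \eqref{lap} gives
\[\Delta F(h)=\int\Big(\operatorname{tr}\big(\nabla T(x)^{t}\,\nabla^2g_L(h+\delta_hv)\,\nabla T(x+h)\big)-\Delta g_L(h)\Big)dx .\]
Expand in $\nabla v(x)$, $\nabla v(x+h)$ and $\delta_hv$. The linear terms again integrate to zero. The remainder is at most
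\[C[h]^{-3}\big(|\nabla v(x)|^2+|\nabla v(x+h)|^2+|h|^{-2}|\delta_hv|^2\big).\]
Thus $|\Delta F(h)|\le C[h]^{-3}\int|\nabla v|^2$. Since $[h]^{-3}$ is integrable on $\R^2$, \eqref{e1} follows.

\subsection{Proof of \eqref{e2} and \eqref{e3}}
We have
\[\int\chi(x)\bar\chi(x+h)\,dx\le C\ell\min([h],\ell).\]
So the short-range part of \eqref{e2} is $O(\ell)$.

Let $k=\chi(x)\bar\chi(x')g_L(Tx-Tx')$, and let $a$ be the indicator of the annulus $\{\,||x|-\ell|\le3\}$. By \eqref{lap},
\[\sup_{B(h,1)}|\Delta F_k|\le C\Big(\frac{\ell\min([h],\ell)}{[h]^3}+\frac{\ell}{[h]^2}+\frac{(a*a)(h)}{[h]}\Big).\]
The integral of the right-hand side over $\{|h|\le4\ell^3\}$ is $O(\ell\log\ell)$.

For $|h|\ge3\ell^3$ and $x\in B_\ell$, the point $x+h$ is fixed by $T$ and satisfies $\bar\chi(x+h)=1$. In that range $F_k(h)=\int\chi(x)g_L(v(x)-h)\,dx$, so $|\Delta F_k(h)|\le C\ell^2|h|^{-3}$. This contributes $O(1)$ to \eqref{long}, and \eqref{e2} follows.

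Finally, by \eqref{short}, the identity in \eqref{long} and dominated convergence, the limit
\[2\mathsf e:=\lim_{m\to0}\int g^m\,d\cC\]
exists. We have
\[\langle(\chi\otimes\chi)g^m\rangle=\Big(\int\chi\Big)\int g^m\,d\cC-\langle(\chi\otimes\bar\chi)g^m\rangle .\]
Apply \eqref{e2} with $T=\mathrm{id}$ and let $m\to0$. This gives \eqref{e3} for $\lambda=1$. The same proof applies to $\chi_\lambda$, which is a cutoff of the same kind at radius $\lambda\ell$. \qed

\end{document}
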